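\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}

\title{A Short Proof of the Existence of Global Classical Solutions to the Compressible Navier--Stokes Equations with Slip Boundary Conditions in 3D Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai and Li proved that the barotropic compressible Navier--Stokes equations with slip boundary conditions in a three-dimensional bounded domain have a unique global classical solution, decaying exponentially, when the initial energy is small. Vacuum and large oscillations of the density are allowed. We give a simpler proof of the same theorem. The weak form of the momentum equation is differentiated with a material derivative that preserves tangency to the boundary, so no boundary terms are created. The resulting differential inequality is closed by energy estimates alone. Hoff's first functional, the $L^3$ estimate of the velocity and the interpolation of auxiliary evolution problems are not needed. Only linear results are quoted.
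\end{abstract}

\section{Introduction}

A viscous barotropic gas in a smooth bounded domain $\Omega\subset\mathbb R^3$ obeys
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)-\mu\Delta u-(\mu+\lambda)\na\div u+\na P=0.
\end{cases}
\end{equation}
Here $\rho\ge0$ is the density, $u$ is the velocity, and $P=P(\rho)=a\rho^\gamma$ with $a>0$, $\gamma>1$. The viscosities satisfy $\mu>0$ and $2\mu+3\lambda\ge0$. We prescribe
\begin{gather}
\rho(\cdot,0)=\rho_0,\qquad \rho u(\cdot,0)=\rho_0u_0,\label{ic}\\
u\cdot n=0,\qquad \curl u\times n=-Au\quad\text{on }\pa\Omega,\label{bc}
\end{gather}
where $n$ is the outer unit normal and $A=A(x)$ is a symmetric matrix. As in \cite{CL}, $Au$ is understood to be tangential; for a general $A$ one takes its tangential part.

Global smooth solutions near a positive constant density go back to Matsumura and Nishida \cite{MN}. Weak solutions of arbitrary energy were constructed by Lions \cite{Li} and, for all $\gamma>3/2$, by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. Hoff built weak solutions of small energy from two time-weighted functionals, in the whole space \cite{H1} and in a half-space with slip \cite{H3}. Huang, Li and Xin \cite{HLX} obtained classical solutions of small energy with vacuum in $\mathbb R^3$. Cai and Li \cite{CL} extended this to bounded domains by estimating the integrals that a curved boundary contributes to Hoff's functionals. Their treatment of these integrals is retained in later work, for instance for exterior domains \cite{CLL} and in the recent paper of Xu and Zhong \cite{XZ}, where $A=0$ and $\|\na u_0\|_{L^2}$ is small. Our aim is a simpler proof of the main theorem of \cite{CL}.

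We first fix notation. We write $\int f=\int_\Omega f\,dx$, $\bar f=|\Omega|^{-1}\int f$, $\|f\|_r=\|f\|_{L^r(\Omega)}$ and $\dot f=f_t+u\cdot\na f$. Mass is conserved, so $\bar\rho=\bar\rho_0$. The energy and its initial value are
\[
E(t)\triangleq\int\Big(\frac12\rho|u|^2+G(\rho)\Big),\qquad C_0\triangleq E(0),\qquad
G(\rho)\triangleq\rho\int_{\bar\rho}^{\rho}\frac{P(\xi)-P(\bar\rho)}{\xi^2}\,d\xi .
\]

\begin{theorem}[{Cai--Li \cite[Theorem 1.1]{CL}}]\label{main}
Let $\Omega\subset\mathbb R^3$ be a smooth, bounded, simply connected domain, and let $A$ be smooth and positive semi-definite. Fix $M,\hat\rho>0$, $q\in(3,6)$ and $s\in(1/2,1]$. Consider data with
\begin{gather}
\rho_0,\ P(\rho_0)\in W^{2,q},\qquad u_0\in H^2\text{ satisfying \eqref{bc}},\label{d1}\\
0\le\rho_0\le\hat\rho,\qquad \|u_0\|_{H^s}\le M,\label{d2}\\
-\mu\Delta u_0-(\mu+\lambda)\na\div u_0+\na P(\rho_0)=\sqrt{\rho_0}\,g,\qquad g\in L^2.\label{d3}
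\end{gather}
There is $\ve>0$, depending only on
\begin{equation}\label{par}
\mu,\ \lambda,\ \gamma,\ a,\ s,\ \hat\rho,\ M,\ \Omega,\ A,
\end{equation}
with the following property. If $C_0\le\ve$, then \eqref{ns}--\eqref{bc} has a unique classical solution on $\Omega\times(0,\infty)$ such that, for all $0<\tau<T<\infty$,
\begin{equation}\label{reg}
\begin{cases}
\rho,\ P\in C([0,T];W^{2,q}),\\
\na u\in C([0,T];H^1)\cap L^\infty(\tau,T;W^{2,q}),\\
u_t\in L^\infty(\tau,T;H^2)\cap H^1(\tau,T;H^1).
\end{cases}
\end{equation}
It satisfies $\sqrt\rho\,u_t\in L^\infty(0,\infty;L^2)$ and
\begin{equation}\label{dens}
\tilde C(T)\inf_\Omega\rho_0\le\rho\le2\hat\rho\quad\text{on }\Omega\times[0,T],
\end{equation}
where $\tilde C(T)>0$ depends only on $T$ and \eqref{par}. For $r\in[1,\infty)$ and $p\in[1,6]$ there are $C,\eta_0>0$, depending only on $r$, $p$, $\bar\rho_0$ and \eqref{par}, such that
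\begin{equation}\label{decay}
\|\rho-\bar\rho_0\|_r+\|u\|_{W^{1,p}}+\|\sqrt\rho\,\dot u\|_2^2\le Ce^{-\eta_0t},\qquad t\ge1.
\end{equation}
\end{theorem}

\begin{remark}\label{classical}
By interpolation and Sobolev embedding, \eqref{reg} makes $\na\rho$, $\na P$, $\na^2u$ and $u_t$ continuous on $\overline\Omega\times[\tau,T]$. Then $\rho_t$ is continuous too, so a solution in this class is classical.
\end{remark}

\begin{remark}
The topology of $\Omega$ and the sign of $A$ enter our proof only through the coercivity \eqref{coer}. The theorem therefore holds for all smooth $\Omega$ and $A$ with that property; compare \cite[Theorem 1.4]{CL}.
\end{remark}

Let us describe the method. The proof in \cite{CL} propagates four quantities together: $\sup\rho$, Hoff's two functionals, and $\int\rho|u|^3$. Both functionals are estimated with the multiplier $\dot u$, which is not tangent to $\pa\Omega$. The $H^s$ bound is used through two auxiliary evolution problems and operator interpolation, as in \cite{H2,HLX}. We replace this scheme by three observations.

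First, the derivative $\cD\phi=\dot\phi+(\dot n\cdot\phi)n$ maps tangent fields to tangent fields. Thus $z=\cD u$ and $\cD z$ are both admissible test functions, and the weak momentum equation can be differentiated along the flow without producing boundary terms. With $X=\|u\|_{H^1}^2+E$, $Y=\int\rho|z|^2$ and $Z=\|z\|_{H^1}^2$, this gives
\[
Y'+cZ\le CX+CX^{1/2}Y^{3/2}.
\]
Second, testing the undifferentiated equation with $z$ gives $Y\le C(XZ)^{1/2}$. This takes the place of Hoff's first functional and shows that only time integrals of $X$ are needed. Third, an energy estimate for $u-v$, where $v$ is a time-independent approximation of $u_0$, gives $\int_0^tX\le Ct^s$. No other use is made of the $H^s$ bound.

Several ingredients are borrowed. Cai and Li already noted that a quadratic correction makes $\dot u$ tangent \cite[Lemma 2.10]{CL}; they use it in Poincar\'e and div--curl inequalities but keep $\dot u$ as the multiplier. Estimating the material acceleration and the effective viscous flux is Hoff's idea \cite{H1}. We subtract the pressure part of the velocity as Sun, Wang and Zhang do \cite{SWZ}. The third observation is a variant of C.~P.~Calder\'on's splitting of data \cite{Ca}; see \cite{AB} for its use near $t=0$ in incompressible flow. The density bound is Zlotnik's argument \cite{Zl}, the logarithmic Gronwall argument is from \cite{HLX0}, and the Lyapunov functional for the decay is essentially that of \cite{CL}. Vacuum is approximated by positive densities as in \cite{CCK,Hu}.

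Section 2 collects linear tools. Sections 3 and 4 contain the lower and higher order estimates, and Section 5 proves Theorem \ref{main}. In \cite{CL}, local solvability is taken by analogy with the no-slip result of \cite{Hu}. We need it only for positive density and give the routine proof in Section 6.

\section{Preliminaries}

Extend $n$ and $A$ smoothly to $\overline\Omega$. Put $\nu\triangleq2\mu+\lambda>0$ and
\begin{gather*}
V\triangleq\{v\in H^1:\ v\cdot n=0\text{ on }\pa\Omega\},\qquad Lv\triangleq-\nu\na\div v+\mu\curl\curl v,\\
Q(v,\phi)\triangleq\int\Big(\nu\div v\div\phi+\mu\curl v\cdot\curl\phi+\mu\div\big((Av\cdot\phi)n\big)\Big).
\end{gather*}
The last term equals $\mu\int_{\pa\Omega}Av\cdot\phi\,dS$, but we keep it as a volume integral. If $v$ satisfies \eqref{bc} and $\phi\in V$, then $\int Lv\cdot\phi=Q(v,\phi)$. Hence the momentum equation $\rho\dot u+Lu+\na P=0$ has the weak form
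\begin{equation}\label{weak}
\Lambda(\phi)\triangleq\int\rho\dot u\cdot\phi+Q(u,\phi)-\int P\div\phi=0,\qquad\phi\in V.
\end{equation}
Any constant may be subtracted from $P$ here.

The first lemma consists of von Wahl's div--curl inequality and standard elliptic regularity.

\begin{lemma}[\cite{vW,ADN}]\label{lame}
There is $c>0$ such that
\begin{equation}\label{coer}
Q(v,v)\ge c\|v\|_{H^1}^2,\qquad v\in V.
\end{equation}
For $j\in\{0,1\}$ and $r\in[2,6]$, the weak solution $v\in V$ of $Lv=f$ with $\curl v\times n=-(Av+b)_{\rm tan}$ on $\pa\Omega$ satisfies
\[
\|v\|_{W^{j+2,r}}\le C\big(\|f\|_{W^{j,r}}+\|b\|_{W^{j+1,r}}\big).
\]
\end{lemma}

Next let $\cR f\triangleq\na\psi$, where $\Delta\psi=f-\bar f$ in $\Omega$ and $\pa_n\psi=0$ on $\pa\Omega$.

\begin{lemma}\label{neu}
For $j\in\{0,1\}$, $r\in[2,6]$ and $m\in V$,
\begin{gather}
\|\cR f\|_{W^{j+1,r}}\le C\|f-\bar f\|_{W^{j,r}},\qquad\|\cR\div m\|_2\le\|m\|_2,\label{R}\\
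\|\na\cR f\|_\infty\le C+C\|f\|_\infty\ln(e+\|f\|_{W^{1,6}}).\label{log}
\end{gather}
\end{lemma}

\begin{proof}
The first bound is elliptic regularity \cite{ADN}, and the second follows by testing with $\psi$. The Neumann function $\Gamma$ of a smooth bounded domain satisfies the classical bound $|\na_x^2\Gamma(x,y)|\le C|x-y|^{-3}$; see \cite{Kr}. Since $\cR$ annihilates constants, we may replace $f$ by $f-f(x)$ when evaluating at $x$. By Morrey's inequality,
\[
|\na\cR f(x)|\le C\int_\Omega|x-y|^{-3}\min\big\{\|f\|_\infty,\ \|f\|_{W^{1,6}}|x-y|^{1/2}\big\}\,dy.
\]
Splitting the integral at $|x-y|=(e+\|f\|_{W^{1,6}})^{-2}$ gives \eqref{log}.
\end{proof}

The initial velocity will be approximated as follows.

\begin{lemma}\label{split}
For $u_0\in V$ and $t\in(0,1]$ there is $v\in V$ with
$\|u_0-v\|_2^2+t\|v\|_{H^1}^2\le Ct^s\|u_0\|_{H^s}^2$.
\end{lemma}

\begin{proof}
For $s=1$ take $v=u_0$. For $1/2<s<1$ we have $H^s=(L^2,H^1)_{s,2}$ and $H_0^s=(L^2,H^1_0)_{s,2}$ \cite[Chapter 1]{LM}. So $u_0$ has an approximation $v_1\in H^1$, and $u_0\cdot n\in H_0^1$ has an approximation $\theta\in H_0^1$, each with the stated bound. Take $v=v_1+(\theta-v_1\cdot n)n$.
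\end{proof}

We shall use the Gagliardo--Nirenberg and product inequalities
\begin{equation}\label{gn}
\|f\|_\infty\le C\|f\|_{H^1}^{1/2}\|f\|_{W^{1,6}}^{1/2},\qquad
\|f_1f_2\|_{W^{1,r}}\le C\|f_1\|_{W^{1,6}}\|f_2\|_{W^{1,r}}\quad(2\le r\le6).
\end{equation}
Also $\|f\|_{W^{1,q}}\le C\|f\|_{H^1}^{1-\beta}\|f\|_{H^2}^\beta$ with $\beta=\frac32-\frac3q<1$. By the Cauchy--Schwarz inequality in time,
\begin{equation}\label{star}
\int_0^T\|f\|_{W^{1,q}}\,dt\le CT^{\frac{1-\beta}2}\|f\|_*,\qquad
\|f\|_*^2\triangleq\int_0^T\big(\|f\|_{H^1}^2+t\|f\|_{H^2}^2\big)\,dt.
\end{equation}

The density and the pressure solve the following transport equation, with $k=1$ and $k=\gamma$ respectively.

\begin{lemma}\label{trans}
Let $v\in L^1(0,T;W^{3,q}\cap V)$ and $f(0)\in W^{2,q}$. The solution of $f_t+v\cdot\na f+kf\div v=0$ belongs to $C([0,T];W^{2,q})$. For $r\in\{2,q\}$, whenever the right sides are finite,
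\begin{gather}
\tfrac d{dt}\|\na f\|_6\le C\|\na v\|_\infty\|\na f\|_6+C\|f\|_\infty\|v\|_{W^{2,6}},\label{t1}\\
\tfrac d{dt}\|f\|_{W^{2,r}}\le C\|v\|_{W^{2,6}}\|f\|_{W^{2,r}}+C\|f\|_\infty\|v\|_{W^{3,r}},\label{t2}\\
\|f_t\|_{H^1}\le C\|f\|_{H^2}\|v\|_{H^2},\qquad
\|f_{tt}\|_2\le C\|f_t\|_{H^1}\|v\|_{H^2}+C\|f\|_{H^2}\|v_t\|_{H^1}.\label{t3}
\end{gather}
\end{lemma}

\begin{proof}
The flow of $v$ is a continuous family of $C^2$ diffeomorphisms of $\overline\Omega$, and along it $f=f(0)\exp(-k\int_0^t\div v)$. This gives the first claim. For \eqref{t1} and \eqref{t2}, apply $\pa_x^\alpha$ and test with $|\pa_x^\alpha f|^{r-2}\pa_x^\alpha f$, taking $r=6$ in \eqref{t1}. The bounds \eqref{t3} are read off from the equation and its time derivative.
\end{proof}

Finally we state the local theory, which is proved in Section 6.

\begin{lemma}\label{local}
{\rm(i)} A solution of \eqref{ns}--\eqref{bc} on $[0,T]$ in the class \eqref{reg} with $u\in L^2(0,T;H^3)\cap H^1(0,T;H^1)$ is the only solution in the class \eqref{reg} with its data.

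{\rm(ii)} Assume \eqref{d1} and $\inf\rho_0>0$. There is $T>0$, depending on the data only through bounds for $\|\rho_0^{-1}\|_\infty$, $\|\rho_0\|_{W^{2,q}}$ and $\|u_0\|_{H^2}$, and a solution on $[0,T]$ in the class \eqref{reg} with $\rho>0$ on $\overline\Omega\times[0,T]$ and
\begin{gather*}
u\in L^2(0,T;H^3)\cap L^1(0,T;W^{3,q}),\qquad u_t\in C([0,T];L^2),\qquad\|u_t\|_*<\infty,\\
\sqrt t\,u_{tt}\in L^2(0,T;L^2),\qquad u_{ttt}\in L^2(\tau,T;V')\quad(0<\tau<T).
\end{gather*}
\end{lemma}

We call a solution with the properties in (ii) \emph{regular}.

\section{A priori estimates (I): lower order estimates}

Let $(\rho,u)$ be a regular solution on $[0,T]$ whose data satisfy \eqref{d2}. In this section $c$ and $C$ depend only on \eqref{par}. Put $\si=\si(t)\triangleq\min\{1,t\}$ and
\begin{gather*}
B\phi\triangleq\big((u\cdot\na n)\cdot\phi\big)n,\qquad \cD\phi\triangleq\dot\phi+B\phi,\qquad z\triangleq\cD u,\\
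X\triangleq\|u\|_{H^1}^2+E,\qquad Y\triangleq\int\rho|z|^2,\qquad Z\triangleq\|z\|_{H^1}^2.
\end{gather*}
On $\pa\Omega$ we have $\cD\phi\cdot n=(\pa_t+u\cdot\na)(\phi\cdot n)$, and $u$ is tangent. So $\cD\phi$ is tangent whenever $\phi$ is. By \eqref{reg}, $z\in L^\infty(\tau,T;H^2)\cap H^1(\tau,T;H^1)$. Therefore
\begin{equation}\label{tan}
z\in V\quad\text{and}\quad\cD z\in V\qquad\text{for a.e. }t.
\end{equation}
The function $Y$ is continuous on $[0,T]$ and locally absolutely continuous on $(0,T]$.

\begin{proposition}\label{boot}
There is $\ve_1\in(0,1]$, depending only on \eqref{par}, such that if $C_0\le\ve_1$ and
\begin{equation}\label{hyp}
\rho\le2\hat\rho,\qquad\si^{3/2}Y\le1\qquad\text{on }[0,T],
\end{equation}
then $\rho\le7\hat\rho/4$ and $\si^{3/2}Y\le1/2$ on $[0,T]$.
\end{proposition}

This follows from \eqref{small} and Lemma \ref{ldens} below. For the rest of the section we assume \eqref{hyp} and $C_0\le\ve_1$, and we decrease $\ve_1$ finitely many times. We start with the energy estimates.

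\begin{lemma}\label{lenergy}
On $[0,T]$,
\begin{gather}
E'+Q(u,u)=0,\qquad\|P-\bar P\|_2^2\le CE,\qquad\bar P\le P(\hat\rho)+CC_0,\label{en}\\
\int_{t-\si}^tX\,d\tau\le C\min\{\si^s,\ E(t-\si)\},\qquad\si=\si(t).\label{intX}
\end{gather}
\end{lemma}

\begin{proof}
We have $(\gamma-1)G=P-P(\bar\rho)-P'(\bar\rho)(\rho-\bar\rho)$, so $(\gamma-1)\int G=\int(P-P(\bar\rho))$. This gives the bound for $\bar P$. It also gives $\frac d{dt}\int G=-\int P\div u$, so $\Lambda(u)=0$ is the energy identity. Next, $G'(\rho)=\int_{\bar\rho}^\rho\xi^{-1}P'(\xi)\,d\xi$ has the sign of $\rho-\bar\rho$, and $|P-P(\bar\rho)|\le2\hat\rho|G'|$. Multiplying by $2P'\le C$ and integrating from $\bar\rho$ yields $(P-P(\bar\rho))^2\le CG$, with $C$ independent of $\bar\rho$. This proves \eqref{en}.

By \eqref{en} and \eqref{coer}, the integral in \eqref{intX} is at most $CE(t-\si)\le C$. It remains to show that $\int_0^t\|u\|_{H^1}^2\,d\tau\le Ct^s$ for $t\le1$. Fix such a $t$ and take $v$ from Lemma \ref{split}. Put $U=u-v$ and $\mathcal E=\int\rho|U|^2$. Since $\dot U=\dot u-u\cdot\na v$, the identity $\Lambda(U)=0$ reads
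\[
\tfrac12\mathcal E'+Q(U,U)=-Q(v,U)+\int P\div U-\int\rho(u\cdot\na v)\cdot U.
\]
The last integral is bounded by
\[
\|u\|_6\|\na v\|_2\|\rho U\|_3\le C\big(\|U\|_{H^1}+\|v\|_{H^1}\big)^{3/2}\|v\|_{H^1}\mathcal E^{1/4}.
\]
Young's inequality gives
\[
\mathcal E'+c\|U\|_{H^1}^2\le C\big(1+\|v\|_{H^1}^2\big)+C\|v\|_{H^1}^4\mathcal E.
\]
Here $\mathcal E(0)+t\|v\|_{H^1}^2\le Ct^s$ and $t\|v\|_{H^1}^4\le Ct^{2s-1}\le C$. Gronwall's inequality on $[0,t]$ gives $\int_0^t\|U\|_{H^1}^2\,d\tau\le Ct^s$, and the same bound follows for $u=U+v$.
\end{proof}

Now set
\[
w\triangleq u-\nu^{-1}\cR P,\qquad N\triangleq\|\sqrt\rho\,\dot u\|_2+\|u\|_{W^{1,6}}+\|w\|_{H^2}.
\]
Thus $\nu\div w=\nu\div u-(P-\bar P)$ is the effective viscous flux.

\begin{lemma}\label{lell}
For a.e. $t$,
\begin{gather}
N\le C\big(Y^{1/2}+E^{1/6}\big),\qquad\|w\|_{W^{2,6}}^2\le C(1+Z+XN^2),\label{N}\\
Y\le C(XZ)^{1/2}.\label{dual}
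\end{gather}
\end{lemma}

\begin{proof}
The field $\cR P$ is tangent and curl free, and $L\cR P=-\nu\na P$. Hence $Lw=-\rho\dot u$, and Lemma \ref{lame} applies to $w$ with $b=\nu^{-1}A\cR P$. Together with \eqref{R} it gives
\[
\|w\|_{W^{2,r}}\le C\big(\|\rho\dot u\|_r+\|P-\bar P\|_r\big),\qquad r=2,6.
\]
Note that $|\dot u-z|\le C|u|^2$ and $\|u\|_\infty\le CN$. The case $r=6$ gives the second bound in \eqref{N}. The case $r=2$, with \eqref{R} and $\|P-\bar P\|_6^6\le CE$, gives
\[
N\le C\big(\|\sqrt\rho\,\dot u\|_2+\|P-\bar P\|_6\big)\le C\big(Y^{1/2}+C_0^{1/2}N+E^{1/6}\big).
\]
The middle term is absorbed when $\ve_1$ is small. Finally, $\Lambda(z)=0$ means
\[
Y=-Q(u,z)+\int(P-\bar P)\div z+\int\rho Bu\cdot z.
\]
The last term is at most $C\|\sqrt\rho\,u\|_2\|u\|_4\|z\|_4$, so \eqref{dual} follows from \eqref{en}.
\end{proof}

The next lemma is the central step.

\begin{lemma}\label{lkey}
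For a.e. $t$,
\begin{equation}\label{key}
Y'+cZ\le CX+CX^{1/2}Y^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{weak} and \eqref{tan},
\begin{equation}\label{id}
\frac d{dt}\Lambda(z)-\Lambda(\cD z)=0.
\end{equation}
We compute the contribution of each term of $\Lambda$ from the rules
\[
\frac d{dt}\int\rho f=\int\rho\dot f,\qquad\frac d{dt}\int f=\int(\dot f+f\div u),\qquad
(\pa_jf)^{\textstyle\cdot}=\pa_j\dot f-\pa_ju\cdot\na f.
\]
Write $[f]=|f|+|\na f|$, so that $[B\phi]\le C[u][\phi]$.

Since $\dot u=z-Bu$, the inertial term contributes
\[
\frac d{dt}\int\rho\dot u\cdot z-\int\rho\dot u\cdot\cD z
=\frac12Y'-\int\rho\,(Bu)^{\textstyle\cdot}\cdot z-\int\rho\dot u\cdot Bz,
\]
where $|(Bu)^{\textstyle\cdot}|\le C(|u||\dot u|+|u|^3)$ and $|Bz|\le C|u||z|$.

The integrand of $Q(u,z)$ is a sum of terms $\kappa(x)\,\pa^\alpha u^i\,\pa^{\alpha'}z^j$ with $\kappa$ smooth and $|\alpha|,|\alpha'|\le1$. Therefore
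\[
\frac d{dt}Q(u,z)=Q(\dot u,z)+Q(u,\dot z)+O\Big(\int[u]^2[z]\Big).
\]
The terms $Q(Bu,z)$ and $Q(u,Bz)$ obey the same bound as the error. So the viscous term contributes
\[
\frac d{dt}Q(u,z)-Q(u,\cD z)=Q(z,z)+O\Big(\int[u]^2[z]\Big).
\]

Since $\dot P=-\gamma P\div u$ and $P\le C$, the pressure term satisfies
\[
\frac d{dt}\int P\div z-\int P\div\cD z=O\Big(\int[u][z]\Big).
\]

Inserting these three relations into \eqref{id}, we obtain
\begin{align*}
\frac12Y'+Q(z,z)&\le C\int\big([u]+[u]^2\big)[z]+C\int\rho\big(|u||\dot u|+|u|^3\big)|z|\\
&\le CZ^{1/2}\Big(X^{1/2}+\|u\|_{W^{1,4}}^2+\|u\|_{H^1}\|\sqrt\rho\,\dot u\|_2+\|\sqrt\rho\,u\|_2\|u\|_{H^1}^2\Big).
\end{align*}
We have $\|u\|_{W^{1,4}}^4\le C\|u\|_{H^1}\|u\|_{W^{1,6}}^3$ and $\|u\|_{H^1}\le CN$. So the square of each of the last three terms in the bracket is at most $CX^{1/2}N^3$. By \eqref{N} and $E\le X$, this is at most $CX^{1/2}Y^{3/2}+CX$. Now use \eqref{coer} and Young's inequality.
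\end{proof}

We integrate \eqref{key} over time intervals of length at most one. Put $\delta\triangleq C_0^{1-1/(2s)}+C_0^{1/3}$, which tends to zero with $C_0$.

\begin{lemma}\label{lwin}
For $0<t\le T$, $\si=\si(t)$ and $0\le t_1<t_2\le T$,
\begin{gather}
\si^2Y(t)+\si^2\int_{t-\si/2}^tZ\,d\tau\le C\min\{\si^s,\ E(t-\si)\},\label{win}\\
Y(t)+N(t)^2\le C\delta\si^{-3/2},\label{small}\\
\int_{t_1}^{t_2}\big(\|\na w\|_\infty+(XY)^{1/2}\big)\,d\tau\le C\delta^{1/4}(1+t_2-t_1).\label{lip}
\end{gather}
\end{lemma}

\begin{proof}
On $[t-\si,t]$ let $\omega(\tau)=\tau-(t-\si)$. Then $0\le\omega\le\si(\tau)$, so $\omega^{3/2}Y\le1$ by \eqref{hyp}. Hence $\omega^2X^{1/2}Y^{3/2}\le(X\omega Y)^{1/2}\le X+\omega Y$. By \eqref{key} and \eqref{dual},
\[
(\omega^2Y)'+c\,\omega^2Z\le CX+C\omega Y\le CX+\frac c2\,\omega^2Z.
\]
Integrating and using \eqref{intX} gives \eqref{win}. Since $\min\{\si^s,C_0\}\le\si^{1/2}C_0^{1-1/(2s)}$, \eqref{small} follows from \eqref{win} and \eqref{N}.

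Let $J=[t-\si/2,t]$. On $J$ we have $\si(\tau)\ge\si/2$, so $Y+N^2\le C\delta\si^{-3/2}$ there. By \eqref{intX}, \eqref{win} and \eqref{N},
\[
\int_JX\,d\tau\le C\si^s,\qquad\int_J\|w\|_{W^{2,6}}^2\,d\tau\le C\si^{s-2}.
\]
By \eqref{gn}, $\|\na w\|_\infty\le CN^{1/2}\|w\|_{W^{2,6}}^{1/2}$. H\"older's inequality now yields
\begin{align*}
\int_J\|\na w\|_\infty\,d\tau&\le C(\delta\si^{-3/2})^{1/4}\si^{(s-2)/4}\si^{3/4}=C\delta^{1/4}\si^{(2s-1)/8},\\
\int_J(XY)^{1/2}\,d\tau&\le C(\delta\si^{-3/2})^{1/2}\si^{s/2}\si^{1/2}=C\delta^{1/2}\si^{(2s-1)/4}.
\end{align*}
Cover $(t_1,t_2]$ by consecutive intervals of this kind, going backwards from $t_2$. At most $1+2(t_2-t_1)$ of them have $\si=1$. Along the others $\si$ is halved at each step, so their contributions form a convergent geometric series because $s>1/2$. This proves \eqref{lip}.
\end{proof}

\begin{lemma}\label{ldens}
On $\Omega\times[0,T]$ we have $e^{-C(1+t)}\inf\rho_0\le\rho\le7\hat\rho/4$.
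\end{lemma}

\begin{proof}
Along a particle path,
\[
\frac d{dt}\ln\rho=-\nu^{-1}(P-\bar P)-\div w.
\]
The lower bound follows from \eqref{lip} and $P\le C$. Suppose that $\rho>3\hat\rho/2$ on the path at time $t_2$, and let $t_1<t_2$ be the last earlier time at which $\rho=3\hat\rho/2$. On $[t_1,t_2]$, \eqref{en} gives $P-\bar P\ge P(3\hat\rho/2)-P(\hat\rho)-CC_0\ge c$. Hence, if $\ve_1$ is small,
\[
\ln\frac{\rho(t_2)}{3\hat\rho/2}\le-c(t_2-t_1)+C\delta^{1/4}(1+t_2-t_1)\le\ln\frac76.\qedhere
\]
\end{proof}

Proposition \ref{boot} is proved. By \eqref{win}, exponential decay only has to be shown for the energy.

\begin{proposition}\label{pdecay}
Estimate \eqref{decay} holds for $1\le t\le T$, with constants as in Theorem \ref{main}.
\end{proposition}

\begin{proof}
In this proof the constants may also depend on $\bar\rho>0$. For $0\le\rho\le2\hat\rho$, both $G(\rho)$ and $(P-P(\bar\rho))(\rho-\bar\rho)$ are comparable to $(\rho-\bar\rho)^2$. Let $\phi=\cR\rho$ and $I=\int\rho u\cdot\phi$. By \eqref{R} and the mass equation, $\|\phi\|_{H^1}\le C\|\rho-\bar\rho\|_2\le C$ and $\|\phi_t\|_2\le\|\rho u\|_2$. Thus $|I|\le CE$, and $\Lambda(\phi)=0$ gives
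\[
I'=\int(P-P(\bar\rho))(\rho-\bar\rho)-Q(u,\phi)+\int\rho u\cdot(\phi_t+u\cdot\na\phi)\ge cE-C\|u\|_{H^1}^2.
\]
For a small fixed $\kappa>0$, the function $E-\kappa I$ is comparable to $E$, and $(E-\kappa I)'\le-c\kappa E$ by \eqref{en}. Hence $E(t)\le Ce^{-ct}$. For $t\ge1$, \eqref{win} gives $Y(t)\le CE(t-1)$, so $N$ decays exponentially by \eqref{N}. Finally, $\|\rho-\bar\rho\|_r\le CE^{\min\{1/2,1/r\}}$.
\end{proof}

\section{A priori estimates (II): higher order estimates}

We keep the assumptions of Section 3, and let $g$ be given by \eqref{d3}. Constants may now also depend on $q$ and on upper bounds for $T$, $\|g\|_2$, $\|u_0\|_{H^2}$, $\|\rho_0\|_{W^{2,q}}$ and $\|P(\rho_0)\|_{W^{2,q}}$. They do not depend on $\inf\rho_0$. Put $K\triangleq1+\|u_t\|_{H^1}$.

\begin{lemma}\label{high1}
We have $\|u\|_{W^{2,6}}\le CK$ and
\[
\sup_{[0,T]}\big(\|\rho\|_{W^{1,6}}+\|u\|_{H^2}+\|\sqrt\rho\,u_t\|_2\big)+\int_0^TK^2\,dt\le C.
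\]
\end{lemma}

\begin{proof}
Since $\sqrt{\rho_0}\,\dot u(0)=-g$, we have $Y(0)\le C$. The last term of \eqref{key} is $C(XY)^{1/2}Y$, and $(XY)^{1/2}$ is integrable by \eqref{lip}. Gronwall's inequality and \eqref{N} give
\[
\sup_{[0,T]}(Y+N)+\int_0^T\big(Z+\|w\|_{W^{2,6}}^2\big)\,dt\le C.
\]
Let $y=\ln(e+\|\na\rho\|_6)$. From $u=w+\nu^{-1}\cR P$, $|\na P|\le C|\na\rho|$ and Lemma \ref{neu},
\[
\|\na u\|_\infty\le C\big(\|w\|_{W^{2,6}}+y\big),\qquad\|u\|_{W^{2,6}}\le C\big(\|w\|_{W^{2,6}}+e^y\big).
\]
So \eqref{t1} gives $y'\le C(y+\|w\|_{W^{2,6}})$, and $y\le C$. Lemma \ref{lame}, applied to $Lu=-\rho\dot u-\na P$, gives first $\|u\|_{H^2}\le C$ and then $\|u\|_{W^{2,6}}\le CK$. The remaining bounds hold because $\|u_t-z\|_{H^1}\le C\|u\|_{H^2}^2$.
\end{proof}

\begin{lemma}\label{high2}
We have
\begin{gather*}
\operatorname*{ess\,sup}_{(0,T)}\big(\|\rho\|_{W^{2,q}}+\|P\|_{W^{2,q}}+\|\rho_t\|_{H^1}+t\|u_t\|_{H^2}+t\|u\|_{W^{3,q}}\big)\le C,\\
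\int_0^T\big(\|u\|_{H^3}^2+\|u\|_{W^{3,q}}+t^2\|u_{tt}\|_{H^1}^2\big)\,dt\le C.
\end{gather*}
\end{lemma}

\begin{proof}
For $r\in\{2,q\}$ let $S_r=1+\|\rho\|_{W^{2,r}}+\|P\|_{W^{2,r}}$. Lemmas \ref{lame} and \ref{high1}, with \eqref{gn} and \eqref{t2}, give
\begin{equation}\label{S}
\|u\|_{W^{3,r}}\le C\big(\|u_t\|_{W^{1,r}}+K+S_r\big),\qquad S_r'\le CKS_r+C\|u_t\|_{W^{1,r}}.
\end{equation}
With $r=2$ we get $S_2\le C$ and $\|u\|_{H^3}\le CK$. Put $m=\rho u$, $Y_1=\int\rho|u_{tt}|^2$ and $Z_1=\|u_{tt}\|_{H^1}^2$. By \eqref{t3},
\begin{equation}\label{coef}
\begin{gathered}
\|\rho_t\|_{H^1}+\|P_t\|_{H^1}\le C,\qquad\|\rho_{tt}\|_2+\|P_{tt}\|_2+\|m_t\|_6\le CK,\\
\|m_{tt}\|_2\le C\big(K+Y_1^{1/2}\big).
\end{gathered}
\end{equation}

The field $u_t$ satisfies \eqref{bc} and
\begin{equation}\label{ut}
\rho u_{tt}+Lu_t=h\triangleq-\rho_tu_t-m_t\cdot\na u-m\cdot\na u_t-\na P_t,
\end{equation}
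where $\|h\|_2\le CK$. Testing with $u_{tt}$, and separately applying Lemma \ref{lame}, we find
\begin{equation}\label{dual1}
Y_1\le CKZ_1^{1/2},\qquad\|u_t\|_{H^2}^2\le C(Y_1+K^2).
\end{equation}
Now differentiate the weak form of \eqref{ut} in $t$ and test with $u_{tt}$. Since $\rho_t=-\div m$,
\begin{align*}
\frac12Y_1'+Q(u_{tt},u_{tt})={}&-4\int(m\cdot\na u_{tt})\cdot u_{tt}+\int P_{tt}\div u_{tt}\\
&-\int\big(\rho_{tt}u_t+m_{tt}\cdot\na u+2m_t\cdot\na u_t\big)\cdot u_{tt}.
\end{align*}
Each product in the last bracket has one factor in $L^2$ and one in $L^6$. By \eqref{coef}, the right side is at most $C(Y_1^{1/2}+K^2)Z_1^{1/2}$. Hence $Y_1'+cZ_1\le C(Y_1+K^4)$.

Let $\Phi=t^2Y_1+tK^2$. Using $|K'|\le Z_1^{1/2}$ and \eqref{dual1}, we obtain
\[
\Phi'+ct^2Z_1\le CtKZ_1^{1/2}+CK^2(1+\Phi)\le\frac c2t^2Z_1+CK^2(1+\Phi).
\]
For a regular solution $\Phi/t$ is integrable, so $\liminf_{t\to0}\Phi=0$. Since $\int_0^TK^2dt\le C$, Gronwall's inequality gives $\sup\Phi+\int_0^Tt^2Z_1\,dt\le C$. By \eqref{dual1}, $t\|u_t\|_{H^2}\le C$ and $\|u_t\|_*\le C$. So \eqref{star} bounds $u_t$ in $L^1(0,T;W^{1,q})$, and \eqref{S} with $r=q$ gives the remaining estimates.
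\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\ve_1$ be the constant of Section 3 with $2M$ in place of $M$, and set $\ve=\ve_1/2$.

\subsection{Positive initial density}

Assume \eqref{d1}--\eqref{d3} with $2M$ in place of $M$, and let $\inf\rho_0>0$ and $C_0\le\ve_1$. By Lemma \ref{local} there is a solution on a maximal interval $[0,T^*)$ which is regular on $[0,T]$ for each $T<T^*$. By continuity, \eqref{hyp} holds for small $T$. By Proposition \ref{boot} and continuity, it then holds for every $T<T^*$.

Suppose that $T^*<\infty$. Lemmas \ref{ldens}, \ref{high1} and \ref{high2} bound $\|\rho^{-1}\|_\infty$, $\|\rho\|_{W^{2,q}}$ and $\|u\|_{H^2}$ on $[0,T^*)$. Lemma \ref{local}, applied at a time close to $T^*$, then extends the solution regularly beyond $T^*$. This is a contradiction, so $T^*=\infty$.

Lemma \ref{ldens} and Proposition \ref{pdecay} give \eqref{dens} and \eqref{decay}. The norm $\|\sqrt\rho\,u_t\|_2$ is bounded on $[0,1]$ by Lemma \ref{high1}. For $t\ge1$ it is at most $N+CN^2$, which is bounded by \eqref{small}.

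\subsection{Initial density with vacuum}

Let the data be as in Theorem \ref{main}. If $\rho_0\equiv0$, then \eqref{d3} and \eqref{coer} force $u_0=0$, and we take the zero solution. Otherwise, for $0<\kappa\le1/2$, set
\[
\rho_0^\kappa=(1-\kappa)\rho_0+\kappa\bar\rho_0,
\]
and let $u_0^\kappa$ solve $Lu_0^\kappa=\sqrt{\rho_0}\,g-\na P(\rho_0^\kappa)$ with \eqref{bc}. The density $\rho_0^\kappa$ has mean $\bar\rho_0$, and $\max\{\kappa\bar\rho_0,\rho_0/2\}\le\rho_0^\kappa\le\hat\rho$. Condition \eqref{d3} holds with $g^\kappa=(\rho_0/\rho_0^\kappa)^{1/2}g$, and $\|g^\kappa\|_2\le\sqrt2\|g\|_2$. As $\kappa\to0$ we have $P(\rho_0^\kappa)\to P(\rho_0)$ in $C^1(\overline\Omega)$, so $u_0^\kappa\to u_0$ in $H^2$.

The pressures $P(\rho_0^\kappa)$ are bounded in $W^{2,q}$. Only the term $P''(\rho_0^\kappa)|\na\rho_0|^2$ needs attention. It vanishes where $\rho_0=0$, since $\na\rho_0=0$ there. Where $\rho_0>0$, we have $P''(\rho_0^\kappa)\le C(1+P''(\rho_0))$ and
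\[
P''(\rho_0)|\na\rho_0|^2=\Delta P(\rho_0)-P'(\rho_0)\Delta\rho_0\in L^q.
\]

For small $\kappa$, Section 5.1 therefore provides global solutions $(\rho^\kappa,u^\kappa)$, and all the bounds above are uniform in $\kappa$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];H^1\cap C(\overline\Omega))$ for every $T$. The limit $(\rho,u)$ solves \eqref{ns}--\eqref{bc}. By weak lower semicontinuity it inherits the bounds of Lemmas \ref{high1} and \ref{high2}, the global bound on $\sqrt\rho\,u_t$, \eqref{dens}, and \eqref{decay} for a.e. $t\ge1$.

In particular $u\in L^2(0,T;H^3)\cap H^1(0,T;H^1)\subset C([0,T];H^2)$. Since $u\in L^1(0,T;W^{3,q})$, Lemma \ref{trans} gives $\rho,P\in C([0,T];W^{2,q})$. Thus \eqref{reg} holds, and \eqref{decay} extends to every $t\ge1$ by continuity. The solution is classical by Remark \ref{classical} and unique by Lemma \ref{local}(i). \qed

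\section{Proof of Lemma \ref{local}}

The arguments are standard (compare \cite{Va,CCK}) and do not use the estimates of Sections 3--5. We abbreviate $L^p(0,T;H)$ to $L^pH$, and similarly for other spaces in time.

\subsection{Uniqueness}

Let $(\tilde\rho,\tilde u)$ be a second solution, with pressure $\tilde P$, and put $U=\tilde u-u$. Then
\[
\tilde\rho(U_t+\tilde u\cdot\na U)+LU+\na(\tilde P-P)=-(\tilde\rho-\rho)\dot u-\tilde\rho\,U\cdot\na u.
\]
For $(f,k)=(\rho,1)$ and $(f,k)=(P,\gamma)$,
\[
(\pa_t+u\cdot\na+k\div u)(\tilde f-f)=-U\cdot\na\tilde f-k\tilde f\div U.
\]
Test these equations with $U$ and $\tilde f-f$. By \eqref{coer}, the function $\Psi=\|\sqrt{\tilde\rho}\,U\|_2^2+\|\tilde\rho-\rho\|_2^2+\|\tilde P-P\|_2^2$ satisfies
\[
\Psi'+c\|U\|_{H^1}^2\le C\big(1+\|\na u\|_\infty+\|\dot u\|_3^2\big)\Psi.
\]
The coefficient is integrable, and $\Psi$ is continuous with $\Psi(0)=0$. Hence $\Psi=0$ and $U=0$.

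\subsection{Existence}

\emph{The linear problem.} Let $T\le1$, and let $\rho\in C([0,T];W^{2,q})$ be bounded away from zero, with $\rho_t\in L^\infty H^1\cap L^1L^\infty$. Regard $L$ as the map $V\to V'$ defined by $Q$. For $f\in L^2V'$ and $\phi_0\in L^2$, the problem
\[
\rho\phi_t+L\phi=f,\qquad\phi(0)=\phi_0
\]
has a unique solution in $\mathcal W\triangleq L^2V\cap H^1V'\subset C([0,T];L^2)$. This is J.-L.~Lions' theorem \cite[Chapter 3]{LM}, applied to $\rho\phi$. We need two further facts, both obtained on Galerkin approximations by eigenfunctions of $L$.
\begin{itemize}
\item[(a)] If $f\in L^2L^2$, testing with $\phi$ and $t\phi_t$ and using Lemma \ref{lame} gives
\[
\|\phi\|_*+\|\sqrt t\,\phi_t\|_{L^2L^2}\le C\big(\|\phi_0\|_2+T^{1/2}\|f\|_{L^2L^2}\big).
\]
Here $C$ depends on $\rho$ only through $\inf\rho$, $\sup\rho$ and $\|\rho_t\|_{L^1L^\infty}$.
\item[(b)] If $f\in H^1V'$, $\phi_0\in V$ and $f(0)-L\phi_0\in L^2$, testing the differentiated equation with $\phi_t$ gives $\phi_t\in\mathcal W$. The field $\phi_t$ solves the same problem with right side $f_t-\rho_t\phi_t$ and initial value $(f(0)-L\phi_0)/\rho(0)$.
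\end{itemize}

\emph{The fixed point.} Let $\mathcal S$ be the set of $v\in H^1V$ with
\[
v(0)=u_0,\qquad\|v_t\|_{L^2H^1}+\|v\|_{L^2H^3}\le R,\qquad\|v\|_{L^1W^{3,q}}\le1.
\]
It is convex and compact in $C([0,T];H^1)$. Below, $C$ depends on the data only through the bounds named in the lemma, $C_R$ depends also on $R$, and neither depends on $T$.

For $v\in\mathcal S$ we have $\|v(t)\|_{H^2}^2\le C\|u_0\|_{H^2}^2+C\|v_t\|_{L^2H^1}\|v\|_{L^2H^3}\le C_R$. Let $\rho$ solve $\rho_t+\div(\rho v)=0$ with $\rho(0)=\rho_0$, and put $f=-\rho v\cdot\na v-\na P(\rho)$. By Lemma \ref{trans} and \eqref{gn},
\begin{gather*}
\|\rho^{-1}\|_{L^\infty L^\infty}+\|\rho\|_{L^\infty W^{2,q}}+\|\rho_t\|_{L^1L^\infty}\le C,\\
\|\rho_t\|_{L^\infty H^1}+\|f\|_{L^\infty H^1}+\|f\|_{L^2W^{1,q}}+\|f_t\|_{L^2L^2}\le C_R.
\end{gather*}
Let $u$ solve $\rho u_t+Lu=f$ with $u(0)=u_0$. By (b), and (a) applied to $u_t$,
\[
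\|u_t\|_*+\|\sqrt t\,u_{tt}\|_{L^2L^2}\le C+C_RT^{1/2}\big(1+\|u_t\|_{L^2H^1}\big).
\]
For small $T$ the left side is therefore at most $C$. Lemma \ref{lame} and \eqref{star} then give $u\in C([0,T];H^2)$ and
\[
\|u\|_{L^2H^3}\le C+C_RT^{1/2},\qquad\|u\|_{L^1W^{3,q}}\le CT^{(1-\beta)/2}+C_RT^{1/2}.
\]
Choosing $R$ large and then $T$ small, we get $u\in\mathcal S$. The same estimates with $\rho=1$ and $f=0$ show that $\mathcal S$ is not empty. If $v_j\to v$ in $\mathcal S$, the pairs $(\rho_j,u_j)$ are precompact in $C([0,T];H^1)$, and every limit solves the two linear problems for $v$. These have unique solutions, so $v\mapsto u$ is continuous. Schauder's theorem gives a fixed point, which solves \eqref{ns}--\eqref{bc}.

\emph{Regularity for $t>0$.} On $(\tau,T)$ we have $u_t\in L^2H^2\cap H^1L^2\subset L^\infty H^1$, so $\rho_{tt},P_{tt}\in L^\infty L^2$ by \eqref{t3}. Hence the right side of \eqref{ut} has $h_t\in L^2(\tau,T;V')$. Indeed, $m\cdot\na u_{tt}$ and $\na P_{tt}$ are integrated by parts against the tangent test function, and all other terms lie in $L^2L^{3/2}$. Apply (b) to $\chi(t)u_t$, where $\chi$ is smooth and vanishes near $t=0$. This gives $u_{tt}\in L^2(\tau,T;V)\cap H^1(\tau,T;V')$ for every $\tau>0$. Lemma \ref{lame} now yields $u_t\in L^\infty(\tau,T;H^2)$ and then $u\in L^\infty(\tau,T;W^{3,q})$. So the solution is regular. \qed

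\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, Comm. Pure Appl. Math. 17 (1964), 35--92.

\bibitem{AB} D. Albritton, T. Barker, Global weak Besov solutions of the Navier--Stokes equations and applications, Arch. Ration. Mech. Anal. 232 (2019), 197--263.

\bibitem{CL} G. Cai, J. Li, Existence and exponential growth of global classical solutions to the compressible Navier--Stokes equations with slip boundary conditions in 3D bounded domains, Indiana Univ. Math. J. 72 (2023), 2491--2546. Numbering follows arXiv:2102.06348.

\bibitem{CLL} G. Cai, J. Li, B. L\"u, Global classical solutions to the compressible Navier--Stokes equations with slip boundary conditions in 3D exterior domains, arXiv:2112.05586.

\bibitem{Ca} C. P. Calder\'on, Existence of weak solutions for the Navier--Stokes equations with initial data in $L^p$, Trans. Amer. Math. Soc. 318 (1990), 179--200.

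\bibitem{CCK} Y. Cho, H. J. Choe, H. Kim, Unique solvability of the initial boundary value problems for compressible viscous fluids, J. Math. Pures Appl. 83 (2004), 243--275.

\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a, On the existence of globally defined weak solutions to the Navier--Stokes equations, J. Math. Fluid Mech. 3 (2001), 358--392.

\bibitem{H1} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995), 215--254.

\bibitem{H2} D. Hoff, Dynamics of singularity surfaces for compressible, viscous flows in two space dimensions, Comm. Pure Appl. Math. 55 (2002), 1365--1407.

\bibitem{H3} D. Hoff, Compressible flow in a half-space with Navier boundary conditions, J. Math. Fluid Mech. 7 (2005), 315--338.

\bibitem{Hu} X. Huang, On local strong and classical solutions to the three-dimensional barotropic compressible Navier--Stokes equations with vacuum, Sci. China Math. 64 (2021), 1771--1788.

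\bibitem{HLX0} X. Huang, J. Li, Z. Xin, Serrin-type criterion for the three-dimensional viscous compressible flows, SIAM J. Math. Anal. 43 (2011), 1872--1886.

\bibitem{HLX} X. Huang, J. Li, Z. Xin, Global well-posedness of classical solutions with large oscillations and vacuum to the three-dimensional isentropic compressible Navier--Stokes equations, Comm. Pure Appl. Math. 65 (2012), 549--585.

\bibitem{Kr} Yu. P. Krasovski\u\i, Isolation of singularities of the Green's function, Math. USSR-Izv. 1 (1967), 935--966.

\bibitem{LM} J.-L. Lions, E. Magenes, Non-Homogeneous Boundary Value Problems and Applications, Vol. I, Springer, 1972.

\bibitem{Li} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models, Oxford University Press, 1998.

\bibitem{MN} A. Matsumura, T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, J. Math. Kyoto Univ. 20 (1980), 67--104.

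\bibitem{SWZ} Y. Sun, C. Wang, Z. Zhang, A Beale--Kato--Majda blow-up criterion for the 3-D compressible Navier--Stokes equations, J. Math. Pures Appl. 95 (2011), 36--47.

\bibitem{Va} A. Valli, Periodic and stationary solutions for compressible Navier--Stokes equations via a stability method, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 10 (1983), 607--647.

\bibitem{vW} W. von Wahl, Estimating $\nabla u$ by $\operatorname{div}u$ and $\operatorname{curl}u$, Math. Methods Appl. Sci. 15 (1992), 123--143.

\bibitem{XZ} L. Xu, X. Zhong, Global well-posedness for the compressible Navier--Stokes equations in 3D bounded domains under a new smallness condition, arXiv:2610.23091.

\bibitem{Zl} A. A. Zlotnik, Uniform estimates and stabilization of symmetric solutions of a system of quasilinear equations, Differ. Equ. 36 (2000), 701--716.

\end{thebibliography}

\end{document}
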